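# Wiretap Channels with Causal State Information: Strong Secrecy by Random Tree Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wiretap channel whose state is revealed causally to the encoder is considered under the strong secrecy criterion. Han and Sasaki gave a lower bound on its secrecy capacity, and proved it by block Markov coding with Slepian–Wolf coding, key extraction and a one-time pad. We give a short, self-contained proof that uses none of these. The code is Wyner's random code with each codeword replaced by a tree that branches on the past states. Its error probability is bounded by Markov's inequality and its information leakage by Jensen's inequality. Running this code over the codewords of an ordinary channel code yields all three rates of the theorem together. The input and output alphabets are arbitrary, and the two side conditions of the original statement are not needed.

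**Index Terms:** wiretap channel, causal state information, tree code, secrecy capacity, strong secrecy.

## I. Introduction

This paper concerns confidential transmission over a wiretap channel (WC) whose channel state information (CSI) is known *causally* to the sender. The WC was introduced by Wyner [1] and generalized by Csiszár and Körner [2]. In their code the sender (Alice) holds many random codewords for each message and sends one of them at random. The legitimate receiver (Bob) can identify it, while the eavesdropper (Eve) sees an output whose distribution hardly depends on the message.

Causal CSI helps in two ways. Alice can adapt her input to the present state, by Shannon's strategy [3]. She can also exploit Eve's uncertainty about the past states. Chia and El Gamal [4], with CSI at both Alice and Bob, turned the states of each block into a key for the next block. Fujita [5] treated degraded WCs with CSI at Alice only. Both works use weak secrecy. Han and Sasaki [6, Theorem 1] then obtained a strong secrecy bound for general WCs with CSI at Alice only, again by block Markov coding with keys. In a later paper [7] they give, for finite alphabets, a derivation from the non-causal coding theorem of Bunin *et al.* [8].

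Here we prove the theorem of [6] directly. The idea is to let the past states take part in the random choice of the codeword. Alice draws in advance an independent input letter for every message, every value of a private index and every history of states. The states then steer her along a path in a tree. Bob looks for the right tree, and Eve sees a mixture over all paths. No key is formed, and no description of the states is encoded.

The paper is organized as follows.

Section II states the problem and the theorem.

Section III contains the whole proof.

Section IV records two cases in which the tree code takes a particularly plain form.

Section V compares the proof with earlier ones and credits the ideas borrowed.

Section VI closes with some remarks.

## II. Problem Statement and the Result

Logarithms are natural. We write $[x]^+=\max(x,0)$, $[i:j]=\{i,\dots,j\}$ and $a^i=a_1\cdots a_i$, and juxtaposed random variables denote tuples.

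A stationary memoryless WC with CSI is given by a transition probability $p(y,z|x,s)$ and by states $S_1,S_2,\dots$ that are i.i.d. according to $p(s)$. Alice's input is $X$, Bob's output is $Y$ and Eve's output is $Z$. As in [6], the state alphabet $\mathcal S$ is finite, while $\mathcal X,\mathcal Y,\mathcal Z$ and the auxiliary alphabet $\mathcal U$ below are arbitrary (standard Borel) spaces.

A code of length $n$ consists of

1. a message $M$, uniform on a finite set $\mathcal M$ and independent of the states;
2. a stochastic causal encoder, which forms $X_i$ from $M$, $S^i$ and Alice's private randomness;
3. a decoder, which forms an estimate $\hat M$ from $Y^n$.

Put $P_e=\Pr\{\hat M\ne M\}$ and $I_E=I(M;Z^n)$. A rate $R$ is *achievable* if there are codes with $\liminf_n\frac1n\log|\mathcal M|\ge R$, $P_e\to0$ and $I_E\to0$. The secrecy capacity $C_{\text{CSI-E}}\ge 0$ is the supremum of the achievable rates.

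Given $p(u)$ and $p(x|u,s)$, let $USXYZ$ have the distribution $p(u)p(s)p(x|u,s)p(y,z|x,s)$, and set

$$
\begin{aligned}
R_{\text{CSI-0}}&=I(U;Y)-I(U;Z),\\
R_{\text{CSI-1}}&=\min\bigl[\,I(U;Y)-I(U;SZ)+H(S|Z)-H(S|UY),\ \ I(U;Y)-H(S|UY)\,\bigr],\\
R_{\text{CSI-2}}&=\min\bigl[\,H(S|UZ)-H(S|UY),\ \ I(U;Y)-H(S|UY)\,\bigr].
\end{aligned}
$$

An expression of the form $\infty-\infty$ is left out of consideration.

**Theorem 1 (Han and Sasaki [6]).** *For every WC with causal CSI at Alice,*

$$
C_{\text{CSI-E}}\ \ge\ \sup_{p(u),\,p(x|u,s)}\ \max\bigl[R_{\text{CSI-0}},\,R_{\text{CSI-1}},\,R_{\text{CSI-2}}\bigr].
$$

*Remark 1.* In [6], $R_{\text{CSI-1}}$ is replaced by zero when $I(U;Y)<I(U;SZ)$ or $H(S|Z)<H(S|UY)$. We make no such replacement, so the statement above contains the original one.

## III. Proof of Theorem 1

Step A analyzes the tree code. Step B applies it to the WC, and Step C reads off the three rates.

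### Step A) The tree code

By a *feedback channel* we mean a memoryless channel with an input $A$ in a finite set and three outputs. Bob receives $Y$, Eve receives $Z$, and Alice receives $T$, which lies in a finite set $\mathcal T$. Codes and achievable rates are defined as above, except that $A_i$ is formed from $M$, $T^{i-1}$ and private randomness.

Fix an input distribution $p(a)$ and discard the letters of probability zero. Throughout, $V$ stands for either $Y$ or $Z$. Define

$$
J_V=I(A;V)-H(T|AV)=H(A)-H(AT|V). \tag{1}
$$

*Codebook generation:*

Let $R,R'\ge0$, $|\mathcal M|=\lceil e^{nR}\rceil$ and $K=\lceil e^{nR'}\rceil$. To each $w=(m,l)\in\mathcal M\times[1:K]$ attach a tree whose nodes are the sequences $t^j\in\mathcal T^j$, $0\le j\le n-1$. Give every node of every tree a label $a_w(t^j)$, drawn independently according to $p(a)$. The collection of all labels is denoted by $\mathcal H$ and is known to everyone.

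*Encoding scheme:*

Alice draws $L$ uniformly from $[1:K]$, puts $W=(M,L)$, and at time $i$ sends

$$
A_i=a_W(T^{i-1}).
$$

**Lemma 1.** *With a suitable decoder, and on average over $\mathcal H$,*

*i) $P_e\to0$ if $R+R'<J_Y$;*

*ii) $I_E\to0$ if $R'>[J_Z]^+$.*

*Hence every nonnegative rate below $J_Y-[J_Z]^+$ is achievable on the feedback channel.*

*Proof.* The last claim follows from i) and ii) by choosing, for each $n$, a realization of $\mathcal H$ for which $P_e+I_E$ is at most its average.

For i) and ii), let $F=(W,A^n,T^n,Y^n,Z^n)$ be the record of the transmission. Alice reads $n$ distinct nodes, and the node she reads next is determined by the past. The joint distribution of $F$ and $\mathcal H$ is therefore

$$
\frac1{|\mathcal M|K}\ \prod_{i=1}^n p(a_i)\,p(t_i,y_i,z_i|a_i)\prod_{\text{unread nodes}}p(\text{label}).
$$

Thus the $(A_i,T_i,Y_i,Z_i)$ are i.i.d. copies of $(A,T,Y,Z)$, and *given $F$, the unread labels are still i.i.d. according to $p(a)$.*

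Put $\lambda_V(a,t,v)=p(a,t|v)/p(a)$ and $c=1/\min_a p(a)$. By Bayes' rule, $\Pr\{T=t,\,V\in dv\mid A=a\}=\lambda_V(a,t,v)P_V(dv)$. We also have

$$
\sum_a p(a)\lambda_V(a,t,v)=p(t|v),\qquad \sum_t\lambda_V(a,t,v)\le c,\qquad \mathrm E\log\lambda_V(A,T,V)=J_V. \tag{2}
$$

Given $\mathcal H$ and $W=w$, the density of $V^n$ with respect to the product measure $P_V^n$ is a sum over the paths of the tree $w$:

$$
\Lambda_{V,w}(v^n)=\sum_{t^n\in\mathcal T^n}\ \prod_{i=1}^n\lambda_V\bigl(a_w(t^{i-1}),t_i,v_i\bigr). \tag{3}
$$

Take $v^n=V^n$ and condition on $F$. The nodes along one path are distinct, so in each term of (3) the factors with unread labels are independent. By (2), such a factor has mean $p(t_i|V_i)$. In particular,

$$
\mathrm E\bigl[\Lambda_{V,w}(V^n)\,\big|\,F\bigr]=\sum_{t^n}\prod_{i=1}^n p(t_i|V_i)=1\qquad\text{for } w\ne W. \tag{4}
$$

*Decoding scheme and evaluation of the error probability:*

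Choose $\gamma$ with $R+R'<\gamma<J_Y$. Bob looks for a unique $w$ with $\Lambda_{Y,w}(Y^n)>e^{n\gamma}$ and outputs its message part. For the true tree, $\Lambda_{Y,W}(Y^n)$ is at least its term with $t^n=T^n$. For every other tree, apply Markov's inequality to (4). This gives

$$
\mathrm E\,P_e\ \le\ \Pr\Bigl\{\sum_{i=1}^n\log\lambda_Y(A_i,T_i,Y_i)\le n\gamma\Bigr\}+|\mathcal M|K\,e^{-n\gamma}.
$$

The first term tends to zero by (2) and the law of large numbers, and the second by the choice of $\gamma$. This proves i).

*Evaluation of the information leakage:*

Given $\mathcal H$ and $M$, the density of Eve's output with respect to $P_Z^n$, evaluated at $Z^n$, is

$$
G=\frac1K\sum_{l=1}^K\Lambda_{Z,(M,l)}(Z^n).
$$

For any distribution $Q$, the mutual information $I(M;Z^n)$ is at most the average over $m$ of $D(P_{Z^n|M=m}\|Q)$. Taking $Q=P_Z^n$ and then using Jensen's inequality, we get

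$$
I(M;Z^n|\mathcal H)\ \le\ \mathrm E\log G\ \le\ \mathrm E\log\mathrm E[G\,|\,F]. \tag{5}
$$

By (4), the trees with $l\ne L$ together contribute at most $1$ to $\mathrm E[G|F]$.

For the true tree, write $\zeta_i=\lambda_Z(A_i,T_i,Z_i)$, and sort the paths $t^n$ in (3) by the largest $k\in[0:n-1]$ such that $t^k=T^k$. On a path of class $k$:

- the first $k$ factors are $\zeta_1,\dots,\zeta_k$;
- the next factor is $\lambda_Z(A_{k+1},t_{k+1},Z_{k+1})$, whose sum over $t_{k+1}$ is at most $c$;
- every later factor has an unread label, so its mean is $p(t_i|Z_i)$, whose sum over $t_i$ is $1$.

Class $k$ therefore contributes at most $c\,\zeta_1\cdots\zeta_k$ to $\mathrm E[\Lambda_{Z,W}(Z^n)|F]$, where the empty product is $1$. Hence

$$
\mathrm E[G\,|\,F]\ \le\ 1+\frac cK\sum_{k=0}^{n-1}\zeta_1\cdots\zeta_k. \tag{6}
$$

Choose $\beta$ with $[J_Z]^+<\beta<R'$. We have $0<\zeta_1\le c$ almost surely, and $(\zeta_1^\rho-1)/\rho$ decreases to $\log\zeta_1$ as $\rho\downarrow0$. By monotone convergence, $(\mathrm E\zeta_1^\rho-1)/\rho\to J_Z$. So we can fix $\rho\in(0,1)$ with $\mathrm E\zeta_1^\rho\le1+\rho\beta\le e^{\rho\beta}$.

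The map $x\mapsto x^\rho$ is subadditive on $x\ge0$, and consequently $\rho\log(1+x)\le\log(1+x^\rho)\le x^\rho$. Since the $\zeta_i$ are i.i.d. and $\beta>0$, (5) and (6) yield

$$
I(M;Z^n|\mathcal H)\ \le\ \frac{c^\rho}{\rho K^\rho}\sum_{k=0}^{n-1}\bigl(\mathrm E\zeta_1^\rho\bigr)^k\ \le\ \frac{n\,c^\rho}{\rho}\,e^{-n\rho(R'-\beta)}\ \longrightarrow\ 0 .
$$

This proves ii). $\square$

### Step B) Application to the WC

Fix $p(u)$ and $p(x|u,s)$. If $I(U;Y)=0$, none of the three rates is positive and there is nothing to prove. Otherwise fix $\overline R$ with $0<\overline R<I(U;Y)$. Let $T$ be either $S$ or a constant. We show that

$$
C_{\text{CSI-E}}\ \ge\ \overline R-H(T|UY)-\Bigl[\min\bigl(\overline R,\,I(U;Z)\bigr)-H(T|UZ)\Bigr]^+ . \tag{7}
$$

*The feedback channel:*

Let $\ell$ be a positive integer and $N=\lceil e^{\ell\overline R}\rceil$. One use of the feedback channel, with input $A\in[1:N]$, is the following experiment.

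1. Draw a fresh codebook $\mathcal B$ of $N$ words in $\mathcal U^\ell$, with all letters i.i.d. according to $p(u)$. Let $\mathbf U=U_1\cdots U_\ell$ be its $A$-th word.
2. Use the WC $\ell$ times, drawing the $i$-th input according to $p(x|U_i,S_i)$. Let $\mathbf T,\mathbf Y,\mathbf Z$ be the resulting sequences of length $\ell$.
3. Give $\mathbf T$ to Alice, $(\mathbf Y,\mathcal B)$ to Bob and $(\mathbf Z,\mathcal B)$ to Eve.

A code for $n$ uses of this channel involves $n$ codebooks, which are independent of the message. Its $P_e+I_E$ is therefore the average of the values obtained by conditioning on these codebooks, and we can fix them without increasing $P_e+I_E$. What remains is a code of length $n\ell$ for the WC. It is causal, because each word is selected using earlier states only and each input uses, in addition, only the present state. Lengths not divisible by $\ell$ are reached by appending fewer than $\ell$ fixed inputs, whose outputs are independent of the rest. By Lemma 1, with $A$ uniform,

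$$
C_{\text{CSI-E}}\ \ge\ \frac1\ell\Bigl(J_{\mathbf Y\mathcal B}-[J_{\mathbf Z\mathcal B}]^+\Bigr). \tag{8}
$$

*Evaluation of the rate:*

The tuples $(U_i,T_i,Y_i,Z_i)$, $i\in[1:\ell]$, are i.i.d. The word $\mathbf U$ is a function of $A\mathcal B$, and $A\mathcal B\to\mathbf U\to\mathbf{TYZ}$ is a Markov chain. Hence

$$
H(\mathbf T|A\mathbf Y\mathcal B)=\ell H(T|UY),\qquad H(\mathbf T|A\mathbf Z\mathcal B)=\ell H(T|UZ). \tag{9}
$$

Moreover, $I(A;\mathbf Z\mathcal B)=I(A;\mathbf Z|\mathcal B)\le I(A\mathcal B;\mathbf Z)=\ell I(U;Z)$, so that

$$
I(A;\mathbf Z\mathcal B)\le\min\bigl(\log N,\ \ell I(U;Z)\bigr). \tag{10}
$$

Finally, Bob can decode $A$. This is Shannon's coding theorem, and it is contained in Lemma 1. Indeed, mutual information is the supremum over finite quantizations [9, Sec. 2.5], so some finite-valued $f$ satisfies $I(f(U);Y)>\overline R$. Without feedback a tree is just an i.i.d. word. Thus $f(\mathcal B)$ is the code of Step A for the channel from $f(U)$ to $Y$, with length $\ell$, constant feedback, $R=\overline R$ and $R'=0$. Lemma 1 i) and Fano's inequality give

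$$
I(A;\mathbf Y\mathcal B)=\log N-o(\ell). \tag{11}
$$

Insert (9)–(11) into (1) and (8), and let $\ell\to\infty$. Since $\frac1\ell\log N\to\overline R$, we obtain (7).

### Step C) The three rates

In (7) we may replace the minimum by either of its two arguments.

- With $T$ constant and the argument $I(U;Z)$, the bound is $\overline R-I(U;Z)$.
- With $T=S$ and the argument $I(U;Z)$, use $I(U;Z)-H(S|UZ)=I(U;SZ)-H(S|Z)$. The bound is $\min\bigl[\overline R-I(U;SZ)+H(S|Z),\ \overline R\,\bigr]-H(S|UY)$.
- With $T=S$ and the argument $\overline R$, the bound is $\min\bigl[H(S|UZ),\ \overline R\,\bigr]-H(S|UY)$.

As $\overline R\uparrow I(U;Y)$, these tend to $R_{\text{CSI-0}}$, $R_{\text{CSI-1}}$ and $R_{\text{CSI-2}}$, respectively. Theorem 1 is proved. $\square$

## IV. Secrecy Capacity Results

Suppose that $\mathcal U$ is finite. Under Shannon's strategy the WC is then itself a feedback channel, with $A=U$ and with $T$ constant or $T=S$. Lemma 1 gives $R_{\text{CSI-0}}$ and $R_{\text{CSI-1}}$ immediately, so the inner codebooks of Step B are needed only for $R_{\text{CSI-2}}$ and for infinite $\mathcal U$. We note two consequences for finite alphabets.

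**Corollary 1 (cf. [6, Theorem 2]).** *With CSI at Alice only, the code of Step A achieves every nonnegative rate below*

$$
\max_{p(x|s)}\min\bigl[\,I(XS;Y)-I(XS;Z),\ \ I(XS;Y)-H(S)\,\bigr].
$$

*Proof.* Let $U=(U^{(s)})_{s\in\mathcal S}$ have independent components $U^{(s)}\sim p(x|s)$, and put $X=U^{(S)}$. With $A=U$ and $T=S$, (1) becomes $J_V=I(US;V)-H(S)=I(XS;V)-H(S)$. Apply Lemma 1. $\square$

**Corollary 2 (cf. [6, Corollary 1]).** *Let Bob also know the states, and suppose that $I(U;Y|S)\ge I(U;Z|S)$ whenever $U\to XS\to YZ$. Then the code of Step A attains the strong secrecy capacity, which equals*

$$
\max_{p(x|s)}\min\bigl[\,I(X;Y|S)-I(X;Z|S)+H(S|Z),\ \ I(X;Y|S)\,\bigr].
$$

*Proof.* For achievability, replace $Y$ by $SY$ in Corollary 1. For the converse, Chia and El Gamal [4, Theorem 3] show that under this hypothesis the displayed quantity is the weak secrecy capacity. $\square$

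## V. Comparison with the Previous Results

No novelty is claimed for the rates. The form of $R_{\text{CSI-1}}$ without side conditions also appears, in more restricted settings, in [4], [5] and [7]. The differences lie in the proof.

- The proof in [6] chains $b+1$ blocks, partitions each codebook at three levels, and eliminates auxiliary rates by the Fourier–Motzkin procedure. It calls on the Slepian–Wolf theorem, a key extraction lemma, Gallager's coding theorem and a resolvability lemma. Its leakage bound has five terms, two of which need a recursion over the blocks. Here there are two rate constraints, and the leakage is handled by (5) and (6), a calculation of about the size of that resolvability lemma alone.

- In [6], $R_{\text{CSI-0}}$ is quoted and the other two rates come from two versions of the scheme. In [4] there are three cases, each with its own code. Here one inequality, (7), gives all three rates.

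- The derivation in [7] also avoids block Markov coding. It rests on the theorem of [8], whose proof uses a superposition code, a likelihood encoder and a two-layer soft-covering lemma. One must then argue that an encoder which selects its codeword from the whole state sequence can be operated causally. The present proof imports no coding theorem, and its encoder is causal by construction.

- The derivation in [7] is for finite alphabets. Here the densities $\lambda_V$ are bounded, so general alphabets require no moment assumptions.

Several ingredients are borrowed.

- The private index $L$ is Wyner's [1], and the threshold decoder goes back to Shannon [10].

- Secrecy is obtained from resolvability [11]. Jensen's inequality followed by $\log(1+x)\le x^\rho/\rho$ is Hayashi's method for ordinary codebooks [12], also used in [6, Appendix B]. The step added here is (6), which accounts for paths that share their first labels.

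- Code trees are a classical description of feedback encoders [13]. The feedback channel of Step A is the model of Bassi, Piantanida and Shamai [14], who treat it by block Markov coding and keys.

- Keeping one message throughout, with no binning and no decoding of the side information, is in the spirit of noisy network coding [15]. Step B is a concatenation in the sense of Forney [16].

- The sum (3) is the partition function of a directed polymer on a tree, which Merhav [17] related to tree source codes. Conditioning on the true path and sorting the other paths by where they leave it is the spine argument for branching random walks [18].

To our knowledge, these ideas have not previously been combined to prove Theorem 1.

## VI. Concluding Remarks

The two terms in each minimum of Theorem 1 have a simple origin. Bob can distinguish trees at rate $J_Y$, and Alice spends the rate $[J_Z]^+$ on private randomness. The positive part comes from the two ends of the sum in (6). If $J_Z>0$, the dominant paths are those that follow the true one almost to the end. If $J_Z<0$, they are those that leave it at once, and an arbitrarily small rate of private randomness suffices.

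The scheme of [6] has features that the theorem does not assert and that the tree code lacks: it produces explicit keys and decodes block by block. The present argument shows that the rates can be reached without them.
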